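\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lc}{\mathrm{lc}}

\title{Iterated extensions unramified at the primes dividing the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aitken, Hajir and Maire asked whether the iterated preimages of a point under a rational function of degree $d$ can generate an infinite extension of a number field that is ramified at finitely many primes, none of which divides $d$. It was later conjectured that they cannot. We disprove this conjecture with an explicit map of degree $35$ over $\Q$. The resulting fields have degree $35^k$, are unramified outside seven fixed primes, and are unramified at $5$ and $7$. Every odd prime divides the degree of a counterexample. For these maps the ramification at the primes dividing the degree is tame for \emph{every} base point, so they also contradict the arboreal Sen conjecture of Hamblen and Jones.

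\bigskip
\textbf{Keywords:} iterated extensions, post-critically finite maps, restricted ramification, Belyi maps, good reduction.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $K$ be a number field, $\varphi\in K(z)$ a rational function of degree $d\geqslant2$, and $t\in\PP^1(K)$. Write $\varphi^k$ for the $k$-th iterate of $\varphi$. The \emph{iterated extension} attached to these data is
$$K_\infty(\varphi,t)=K\Big(\bigcup_{k\geqslant 0}\varphi^{-k}(t)\Big).$$
We assume that $t$ is not \emph{exceptional}, that is, its backward orbit is infinite. The extension is then infinite by Northcott's theorem. For $\varphi=z^d$ it contains all the $d^k$-th roots of unity, so it is wildly ramified at every prime dividing $d$. Aitken, Hajir and Maire \cite[Question 7.1]{AHM} asked whether these primes can be avoided:
\begin{center}
\textit{Can $K_\infty(\varphi,t)/K$ be ramified at only finitely many primes,\\ none of which divides $d$?}
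\end{center}

Finite ramification alone is well understood. It holds when $\varphi$ is \emph{post-critically finite}, meaning that every critical point has a finite forward orbit (\cite{AHM} for polynomials, \cite{CH} for rational functions). The converse is due to Bridy, Ingram, Jones, Juul, Levy, Manes, Rubinstein-Salzedo and Silverman \cite[Theorem 5]{BIJ}. These authors conjectured that the answer to the question is negative \cite[Conjecture 6]{BIJ}. We take both the question and the conjecture in the form recorded in \cite[\S1]{HJ}.

\subsubsection*{Earlier results}

The first evidence for a negative answer concerns discriminants of polynomials rather than of fields.

\begin{thm}[\cite{AHM}, Theorem 1.2]
Let $\varphi\in K[z]$ be post-critically finite of degree $d$, with good reduction at a place $v$ above a prime $p\mid d$. For every $t\in\mathcal O_K$,
$$v\big(\mathrm{disc}(\varphi^k(z)-t)\big)\geqslant k\,d^k\,v(p).$$
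\end{thm}

Sing \cite{Sin} proved the conjecture for polynomials of prime power degree. Feiner \cite{Fei} obtained infinite wild ramification for post-critically finite polynomials with potential good reduction at a prime dividing the degree. For monic integral polynomials with inseparable reduction, Barcau and Pa\c{s}ol \cite{BP} recently showed that a backward orbit of an integral point generates either an unramified or a deeply ramified extension. Beyond polynomials, Hamblen and Jones proved the following.

\begin{thm}[\cite{HJ}, Theorem 1.3]
Let $F/\Q_p$ be finite and let $\varphi\in F(z)$ have degree divisible by $p$. Suppose that $\varphi$ is a flexible Latt\`es map, or is conjugate to a Chebyshev polynomial, or is conjugate to a rational function of $z^p$ for which $0$ and $\infty$ are periodic. If $t$ is not exceptional, then all the upper ramification groups of $F_\infty(\varphi,t)/F$ are infinite.
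\end{thm}

They also proposed an \emph{arboreal Sen conjecture} \cite[Conjecture 1.5]{HJ}. It asserts that, for every post-critically finite $\varphi\in F(z)$ of degree divisible by $p$, some backward orbit of each non-exceptional point generates an infinite arithmetically profinite extension of $F$. Such an extension is in particular wildly ramified.

\subsection*{Contents of the article}

We show that the answer to the question is positive, already over $\Q$. A \emph{branch} above $t$ is a sequence $(x_k)_{k\geqslant0}$ with $x_0=t$ and $\varphi(x_{k+1})=x_k$.

\begin{thmA}
The rational function
$$\varphi(z)=\frac{z^{31}\,(899z^4-4060z^3+6902z^2-5236z+1496)}{187z^3-476z^2+406z-116}$$
is post-critically finite of degree $35$. Let $t=-3/13$.
\begin{enumerate}
\item The extension $\Q_\infty(\varphi,t)/\Q$ is unramified at every prime outside
$$\{2,3,11,13,17,29,31\}.$$
In particular it is unramified at $5$ and $7$.
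\item Every branch above $t$ satisfies $[\Q(x_k):\Q]=35^k$ for all $k$. The minimal polynomial of $x_{k+1}$ over $\Q(x_k)$ has Galois group $\mathfrak S_{35}$.
\end{enumerate}
\end{thmA}

There are infinitely many such degrees, and the absence of wild ramification does not depend on the base point.

\begin{thmB}
For every odd prime $p$ there is a post-critically finite $\varphi\in\Q(z)$, without exceptional points and of odd degree $d$ divisible by $p$, with the following property. For every number field $K$, every $t\in\PP^1(K)$ and every place $v$ of $K$ dividing $d$, the extension $K_\infty(\varphi,t)/K$ is tamely ramified at $v$. It is unramified at $v$ unless $t$ reduces to $0$, $1$ or $\infty$ at $v$.
\end{thmB}

Taking $t=2$ gives a counterexample to the conjecture of \cite{BIJ} for each of these maps. They also contradict the arboreal Sen conjecture over $\Q_p$, for every odd $p$ and every base point. The branches can moreover be required to have maximal degree, as in Theorem A.

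\begin{thmC}
Let $p$ be a sufficiently large prime and $q$ a prime with $p<q<3p/2$. There are a post-critically finite $\varphi\in\Q(z)$ of degree $d=pq$ and infinitely many $t\in\Q$ such that:
\begin{itemize}
\item $\Q_\infty(\varphi,t)/\Q$ is ramified at finitely many primes, none of which divides $d$;
\item every branch above $t$ satisfies $[\Q(x_k):\Q]=d^k$ for all $k$.
\end{itemize}
\end{thmC}

We make no claim of tameness at the primes of bad reduction of these maps. In particular, we do not construct everywhere tame towers.

A post-critically finite polynomial with good reduction at a prime dividing its degree has inseparable reduction there \cite[\S4]{AHM}. Our maps instead have good, separable and tamely ramified reduction at \emph{all} the primes dividing their degree. They belong to a known family: the Belyi maps with three critical points, all fixed. The reductions of these maps were studied in \cite{ABE} and their arboreal Galois groups in \cite{BEK}. Osserman \cite{Oss} gave a numerical criterion for the existence of such covers in characteristic $p$, and this criterion guided our choice of parameters. The proofs below are direct and do not depend on these three papers.

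In \S1 we study the preimage fields of maps of this type and prove an irreducibility criterion. In \S2 we write the maps down, and reduce their good reduction at a prime dividing the degree to a condition on five binomial coefficients. The three theorems are proved in \S3.

\section{Preimage fields of three-point maps}

For a polynomial $A$ of degree $m$, we write $\lc(A)$ for its leading coefficient and $A^*(z)=z^mA(1/z)$ for its reciprocal. The valuation $v_\ell$ on $\Q$ is normalised by $v_\ell(\ell)=1$. Unramified extensions count as tamely ramified.

\subsection{Three-point maps}

\begin{defi}\label{type}
Let $r,s\geqslant1$ and $d\geqslant r+s+2$ be integers. A \emph{map of type $(d;r,s)$} is a rational function $\varphi=N/Q$ with $N=z^{d-r}P$, where $P,Q\in\Q[z]$ satisfy:
\begin{itemize}
\item $\deg P=r$, $\deg Q=s$ and $P(0)Q(0)\neq0$;
\item $P(1)=Q(1)=1$;
\item $(z-1)^{r+s+1}$ divides $N-Q$.
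\end{itemize}
We put $e_0=d-r$, $e_1=r+s+1$ and $e_\infty=d-s$.
\end{defi}

\begin{lem}\label{wronskian}
For a map $\varphi$ of type $(d;r,s)$ we have
$$W:=N'Q-NQ'=c\,z^{e_0-1}(z-1)^{e_1-1},\qquad c=e_\infty\,\lc(P)\,\lc(Q).$$
The map $\varphi$ has degree $d$. Its critical points are $0,1,\infty$. They are fixed, with ramification indices $e_0,e_1,e_\infty$. In particular $\varphi$ is post-critically finite and has no exceptional point.
\end{lem}

\begin{proof}
The polynomial $W$ has degree $d+s-1$ and leading coefficient $c$. It is divisible by $z^{e_0-1}$. It is also divisible by $(z-1)^{e_1-1}$, because $W=(N-Q)'Q-(N-Q)Q'$. Since $(e_0-1)+(e_1-1)=d+s-1$, the formula follows.

A common root of $N$ and $Q$, or a multiple root of $Q$, would be a root of $W$. As $Q(0)Q(1)\neq0$, there is no such root. Hence $\varphi$ has degree $d$ and its finite poles are simple. The description of the critical points follows from $\varphi'=W/Q^2$ and $\deg N-\deg Q=e_\infty$. Finally, an exceptional point is totally ramified, whereas the three indices are less than $d$.
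\end{proof}

The points $0$ and $\infty$ play symmetric roles, since
\begin{equation}\label{sym}
\frac1{\varphi(1/z)}=z^{e_\infty}\,\frac{Q^*(z)}{P^*(z)}.
\end{equation}

\subsection{Ramification at good primes}

\begin{defi}\label{good}
A prime $\ell$ is \emph{good} for a map of type $(d;r,s)$ if:
\begin{itemize}
\item the coefficients of $P$ and $Q$ are $\ell$-integral;
\item $P(0)$, $Q(0)$, $\lc(P)$ and $\lc(Q)$ are $\ell$-adic units;
\item $\ell$ does not divide $e_0e_1e_\infty$.
\end{itemize}
\end{defi}

All but finitely many primes are good, and $c$ is a unit at every good prime. The definition does not forbid $\ell$ to divide $d$. The next statement belongs to the classical theory of specialisations of tame covers (compare \cite{Bec}). We prove it directly, because $\ell$ may divide the order of the monodromy group.

\begin{prop}\label{local}
Let $\ell$ be a good prime and $F/\Q_\ell$ a finite extension. Let $x\in\PP^1(\overline F)$ be such that $y=\varphi(x)$ lies in $\PP^1(F)$. Denote reductions by a bar.
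\begin{enumerate}
\item The extension $F(x)/F$ is tamely ramified.
\item If $\bar y\notin\{0,1,\infty\}$, then $\bar x\notin\{0,1,\infty\}$ and $F(x)/F$ is unramified.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\bar x\notin\{0,1,\infty\}$. Write $y=[y_0:y_1]$ with $y_0,y_1\in\mathcal O_F$, one of them a unit. Then $x$ is a root of $G=y_1N-y_0Q\in\mathcal O_F[z]$. By Lemma \ref{wronskian}, $W(x)$ is a unit. The vectors $(N(x),Q(x))$ and $(N'(x),Q'(x))$ therefore have linearly independent reductions. The non-zero linear form $(\bar y_1,-\bar y_0)$ vanishes on the first reduction, hence not on the second. Thus $G'(x)$ is a unit, and $F(x)/F$ is unramified by Hensel's lemma.

Suppose now that $\bar x=\xi\in\{0,1,\infty\}$. Let $w$ be the coordinate $z$, $z-1$ or $1/z$ accordingly, and put $e=e_\xi$. We claim that
$$w\circ\varphi=w^e\,U(w)\qquad\text{with }U\in\Z_\ell[[w]]^\times.$$
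For $\xi=0$ take $U=P/Q$. For $\xi=\infty$ take $U=Q^*/P^*$, by \eqref{sym}. For $\xi=1$, the polynomial $(N-Q)/(z-1)^{e_1}$ has $\ell$-integral coefficients and $Q(1)=1$, so $U\in\Z_\ell[[w]]$. Comparison with $\varphi'=W/Q^2$ gives $U(0)=c/e_1$, which is a unit. This proves the claim. It implies $\bar y=\xi$, which completes the proof of (2).

Since $\ell\nmid e$, we can write $U=U(0)V^e$ with $V\in1+w\Z_\ell[[w]]$. Let $\alpha$ be the value at $x$ of the series $wV(w)$. This series has a compositional inverse in $\Z_\ell[[w]]$, and finite extensions of $F$ are complete, so $F(x)=F(\alpha)$. As $\alpha^e=w(y)/U(0)$ lies in $F$ and $\ell\nmid e$, this extension is tamely ramified.
\end{proof}

\begin{coro}\label{global}
Let $K$ be a number field, $t\in\PP^1(K)$, and $v$ a place of $K$ above a good prime. Then $K_\infty(\varphi,t)/K$ is tamely ramified at $v$. It is unramified at $v$ unless $t$ reduces to $0$, $1$ or $\infty$ at $v$. The same statements hold over finite extensions of $\Q_\ell$, for $\ell$ good.
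\end{coro}

\begin{proof}
Apply Proposition \ref{local} inductively along each branch, over the completion. Both tamely ramified and unramified extensions are stable under towers and composita.
\end{proof}

\subsection{Irreducibility of the iterates}

In \cite{BEK}, irreducibility of the iterates is obtained from a prime modulo which the map becomes $z^d$. That method produces ramification at a prime dividing $d$, so it cannot be used here. As in \cite{BEK}, we place the base point near critical points at auxiliary primes. We then compare two local factorisations, each of which reproduces itself at every level.

\begin{lem}\label{factor}
Let $\ell$ be a good prime and $F/\Q_\ell$ a finite extension with residue field $\F_\ell$.
\begin{enumerate}
\item Suppose that $P$ is irreducible modulo $\ell$ and that $y$ is a uniformiser of $F$. Then $N-yQ$ is the product of an Eisenstein polynomial of degree $d-r$ and a polynomial of degree $r$ with reduction $\bar P$.
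\item Suppose that $Q$ is irreducible modulo $\ell$ and that $1/y$ is a uniformiser of $F$. Then $-y^{-1}(N-yQ)^*$ is the product of an Eisenstein polynomial of degree $d-s$ and a polynomial of degree $s$ with reduction $\overline{Q^*}$.
\end{enumerate}
In each case both factors are irreducible over $F$, and the roots of the second factor generate an unramified extension.
\end{lem}

\begin{proof}
In (1), the reduction of $N-yQ$ is $z^{d-r}\bar P$. It has degree $d$, and $\bar P(0)\neq0$. Hensel's lemma gives $N-yQ=AB$ with $A$ monic, $\bar A=z^{d-r}$ and $\bar B=\bar P$. The product $A(0)B(0)=-yQ(0)$ is a uniformiser and $B(0)$ is a unit. So $A$ is Eisenstein.

In (2), apply the same argument to
$$-y^{-1}(N-yQ)^*=z^{d-s}Q^*-y^{-1}P^*.$$
The last assertion holds because $\bar P$, respectively $\overline{Q^*}$, is irreducible over the residue field $\F_\ell$.
\end{proof}

\begin{prop}\label{stable}
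Let $\varphi$ be of type $(d;r,s)$ with $r\neq s$. Let $\ell_0$ and $\ell_\infty$ be distinct good primes such that $P$ is irreducible modulo $\ell_0$ and $Q$ is irreducible modulo $\ell_\infty$. Let $t\in\Q$ satisfy
$$v_{\ell_0}(t)=1,\qquad v_{\ell_\infty}(t)=-1,$$
let $(x_k)$ be a branch above $t$, and put $L_k=\Q(x_k)$. Then for every $k\geqslant0$:
\begin{enumerate}
\item $L_k$ has a place with residue field $\F_{\ell_0}$ at which $x_k$ is a uniformiser, and a place with residue field $\F_{\ell_\infty}$ at which $1/x_k$ is a uniformiser;
\item $N-x_kQ$ is irreducible over $L_k$.
\end{enumerate}
In particular $[L_k:\Q]=d^k$.
\end{prop}

\begin{proof}
Assertion (1) holds for $k=0$. Assume that it holds for some $k$, and apply Lemma \ref{factor} over the two completions. The degree of a non-constant proper factor of $N-x_kQ$ over $L_k$ would belong both to $\{r,d-r\}$ and to $\{s,d-s\}$. These sets are disjoint, since $r\neq s$ and $r+s\neq d$. This proves (2) for $k$.

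Consequently $L_{k+1}\simeq L_k[z]/(N-x_kQ)$, with $x_{k+1}$ corresponding to $z$. The places of $L_{k+1}$ above a given place of $L_k$ correspond to the irreducible factors of $N-x_kQ$ over the completion. The two Eisenstein factors of Lemma \ref{factor} give totally ramified places at which $x_{k+1}$, respectively $1/x_{k+1}$, is a uniformiser. This proves (1) for $k+1$.
\end{proof}

We shall also use the following standard fact.

\begin{lem}\label{cycle}
Let $A$ be an Eisenstein polynomial of degree $e$ over a finite extension $F$ of $\Q_\ell$, with $\ell\nmid e$. Then some element of the inertia group of $F$ acts on the roots of $A$ as an $e$-cycle.
\end{lem}

\begin{proof}
The splitting field is tamely ramified, so inertia acts through a cyclic group. This action is transitive, because $A$ remains Eisenstein over every unramified extension of $F$.
\end{proof}

\section{Explicit three-point maps and their reductions}

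\subsection{Construction}

Fix $r,s\geqslant1$ and $d\geqslant r+s+2$. Put
$$u=d-r-s-1,\qquad M=\binom{r+s}{s},$$
and define
\begin{align}
P(z)&=\frac1M\sum_{j=0}^r(-1)^{r-j}\binom dj\binom{u+r-j}{u}z^{r-j},\label{defP}\\
Q(z)&=\frac1M\sum_{i=0}^s(-1)^{s-i}\binom di\binom{u+s-i}{u}z^{i}.\label{defQ}
\end{align}
The quotient $Q/P$ is a classical Pad\'e approximant of $z^{d-r}$ at $z=1$. Exchanging $r$ and $s$ exchanges $Q$ and $P^*$.

\begin{prop}\label{construction}
The function $\varphi_{d,r,s}=z^{d-r}P/Q$ is a map of type $(d;r,s)$.
\end{prop}

\begin{proof}
The constant and leading coefficients of $P$ and $Q$ are visibly non-zero. The number $(-1)^{s-i}\binom{u+s-i}{u}$ is the coefficient of $X^{s-i}$ in $(1+X)^{-u-1}$. So $MQ(1)$ is the coefficient of $X^s$ in $(1+X)^{d-u-1}=(1+X)^{r+s}$. Hence $Q(1)=1$, and $P(1)=1$ by symmetry.

Consider the polynomial of degree $u$
$$h(X)=\frac{(s+1-X)(s+2-X)\cdots(s+u-X)}{u!}.$$
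It vanishes at $s+1,\dots,s+u=d-r-1$. For $0\leqslant i\leqslant s$ and $0\leqslant j\leqslant r$ we have
$$h(i)=\binom{u+s-i}{u},\qquad h(d-j)=(-1)^u\binom{u+r-j}{u}.$$
Let $\theta=z\,\frac{\mathrm d}{\mathrm dz}$. Since $s+d+u\equiv r+1\pmod 2$, we obtain
$$(-1)^s\,h(\theta)(1-z)^d=(-1)^s\sum_{k=0}^d(-1)^k\binom dk h(k)\,z^k=M\,(Q-z^{d-r}P).$$
Each application of $\theta$ lowers the order of vanishing at $1$ by at most one. The left-hand side therefore vanishes at $1$ to order at least $d-u=r+s+1$.
\end{proof}

\subsection{Reduction at a prime dividing the degree}

Write $[a]_m\in\{0,\dots,m-1\}$ for the residue of $a$ modulo $m$. Recall Kummer's theorem: $v_p\binom{a+b}{a}$ is the number of carries in the addition of $a$ and $b$ in base $p$.

\begin{prop}\label{criterion}
Let $p$ be a prime dividing $d$ such that $[r]_p+[s]_p\geqslant p$. Suppose that none of the five integers
\begin{equation}\label{five}
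\binom{r+s}{s},\quad\binom dr,\quad\binom ds,\quad\binom{u+r}{r},\quad\binom{u+s}{s}
\end{equation}
is divisible by $p^2$. Then $p$ is good for $\varphi_{d,r,s}$.
\end{prop}

\begin{proof}
Since $r+s+u=d-1$, the sum $[r]_p+[s]_p+[u]_p$ is congruent to $-1$ modulo $p$. It lies between $p$ and $3p-3$, so it equals $2p-1$. Hence the three residues are non-zero, and any two of them add up to at least $p$. In particular $p$ divides none of
$$e_0=d-r,\qquad e_1=d-u,\qquad e_\infty=d-s.$$
By Kummer's theorem $p$ divides $M$, so $v_p(M)=1$.

Every coefficient $\pm\binom di\binom{u+s-i}{u}$ of $MQ$ is divisible by $p$. Indeed, if $p\nmid i$, then $p$ divides $\binom di=\frac di\binom{d-1}{i-1}$. If $p\mid i$, then $[u]_p+[s-i]_p=[u]_p+[s]_p\geqslant p$, so $p$ divides $\binom{u+s-i}{u}$. Thus $Q$ is $p$-integral.

The constant and leading coefficients of $MQ$ are $\pm\binom{u+s}{s}$ and $\binom ds$. By hypothesis their valuation is exactly $1$, so $Q(0)$ and $\lc(Q)$ are units. Exchanging $r$ and $s$ gives the same conclusions for $P$.
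\end{proof}

\begin{coro}\label{easy}
Let $p$ be a prime dividing $d$. If
$$[r]_p+[s]_p\geqslant p\qquad\text{and}\qquad[d]_{p^2}>r+s,$$
then $p$ is good for $\varphi_{d,r,s}$.
\end{coro}

\begin{proof}
In the formula
\begin{equation}\label{legendre}
v_p\binom mk=\sum_{j\geqslant1}\Big(\Big\lfloor\frac m{p^j}\Big\rfloor-\Big\lfloor\frac{m-k}{p^j}\Big\rfloor-\Big\lfloor\frac k{p^j}\Big\rfloor\Big)
\end{equation}
each term is $0$ or $1$. The $j$-th term is $0$ if the interval $[m-k+1,m]$ contains no multiple of $p^j$. For each integer in \eqref{five}, this interval is contained in $[1,r+s]$ or in $[d-r-s,d]$. Neither contains a multiple of $p^2$, because $r+s<[d]_{p^2}<p^2$. So Proposition \ref{criterion} applies.
\end{proof}

\begin{coro}\label{twoprimes}
Let $p<q$ be odd primes and let $r,s$ satisfy $1\leqslant r,s<p$ and $r+s\geqslant q$. Then both $p$ and $q$ are good for $\varphi_{pq,r,s}$.
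\end{coro}

\begin{proof}
We have $q\leqslant r+s\leqslant2p-2$, so $d=pq\geqslant r+s+2$ and the map is defined. The integers $r$ and $s$ are their own residues modulo $p$ and modulo $q$. The first condition of Corollary \ref{easy} thus holds at both primes. For the second, note that $2\leqslant q-p<p$. Hence
$$[d]_{p^2}=p(q-p)\geqslant2p>r+s,\qquad[d]_{q^2}=d>r+s.\qedhere$$
\end{proof}

\subsection{Auxiliary primes}

\begin{lem}\label{auxiliary}
Suppose that some prime $\ell>r+s$ divides $d-r-s$ exactly once. Then $P$ is irreducible modulo infinitely many primes, and so is $Q$.
\end{lem}

\begin{proof}
The only multiple of $\ell$ in $[d-r-s,d]$ is $d-r-s=u+1$. So $M$ and the $\binom di$ with $i\leqslant s$ are $\ell$-adic units. For $i<s$, the integer
$$\binom{u+s-i}{u}=\frac{(u+1)(u+2)\cdots(u+s-i)}{(s-i)!}$$
has valuation $1$. By \eqref{defQ}, $Q/\lc(Q)$ is therefore Eisenstein at $\ell$. Since $\ell>s$, Lemma \ref{cycle} shows that the Galois group of $Q$ over $\Q$ contains an $s$-cycle. By Chebotarev's theorem, $Q$ is irreducible modulo infinitely many primes. The same argument applies to $P^*$, hence to $P$.
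\end{proof}

The proof of the next lemma is the counting argument used by Erd\H{o}s \cite{Erd} for the theorem of Sylvester and Schur.

\begin{lem}\label{sylvester}
Let $p$ be a sufficiently large prime and $q$ a prime with $p<q<3p/2$. Then there are an integer $n$ with $q\leqslant n\leqslant2p-3$ and a prime $\ell>2p$ that divides $pq-n$ exactly once.
\end{lem}

\begin{proof}
Put $m=q(p-1)$ and $k=2p-2-q$, so that $p/2-2<k<p-1$. As $n$ ranges from $q$ to $2p-3$, the integer $pq-n$ takes the values $m,m-1,\dots,m-k+1$. We have
$$\binom mk\geqslant\Big(\frac mk\Big)^k\geqslant q^k>m^{k/2}.$$
By \eqref{legendre}, every prime power dividing $\binom mk$ is at most $m$. If all prime factors of $\binom mk$ were at most $2p$, we would get $\binom mk\leqslant m^{\pi(2p)}$, where $\pi$ is the prime counting function. This would give $\pi(2p)>k/2>p/4-1$, which is false for large $p$.

Hence some prime $\ell>2p$ divides one of the integers $pq-n$. It does so exactly once, because $\ell^2>4p^2>pq$.
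\end{proof}

\section{Towers unramified at the primes dividing the degree}

\subsection{The example of degree 35}

\begin{proof}[Proof of Theorem A]
Take $(d;r,s)=(35;4,3)$, so that $u=27$ and $M=35$. Formulas \eqref{defP} and \eqref{defQ} give
\begin{align*}
P&=899z^4-4060z^3+6902z^2-5236z+1496,\\
Q&=187z^3-476z^2+406z-116.
\end{align*}
Thus $\varphi=\varphi_{35,4,3}$. By Proposition \ref{construction} and Lemma \ref{wronskian}, it is post-critically finite of degree $35$, and
$$\varphi'(z)=2^5\cdot11\cdot17\cdot29\cdot31\cdot\frac{z^{30}(z-1)^7}{Q(z)^2}.$$

\emph{Ramification.} The indices are $(e_0,e_1,e_\infty)=(31,8,32)$. The constant and leading coefficients are, up to sign,
$$899=29\cdot31,\quad1496=2^3\cdot11\cdot17,\quad187=11\cdot17,\quad116=2^2\cdot29.$$
So every prime outside $\{2,11,17,29,31\}$ is good. Both $t=-3/13$ and $t-1=-16/13$ are units outside $\{2,3,13\}$. Assertion (1) now follows from Corollary \ref{global}.

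\emph{Degrees.} Modulo $3$ we have
$$P\equiv-(z^4+z^3+z^2+z+1).$$
This polynomial is irreducible, since $3$ has order $4$ modulo $5$. Modulo $13$ we have
$$Q\equiv5z^3+5z^2+3z+1.$$
Its values at $z=0,1,\dots,12$ are
$$1,\ 1,\ 2,\ 8,\ 10,\ 12,\ 5,\ 6,\ 6,\ 9,\ 6,\ 1,\ 11.$$
This cubic has no root, so it is irreducible. Proposition \ref{stable} applies with $\ell_0=3$ and $\ell_\infty=13$, and gives $[\Q(x_k):\Q]=35^k$.

\emph{Galois groups.} The Galois group $G\subseteq\mathfrak S_{35}$ of $N-x_kQ$ over $\Q(x_k)$ is transitive. Apply Lemmas \ref{factor} and \ref{cycle} at the two places given by Proposition \ref{stable}. Inertia fixes the roots of the unramified factors, so $G$ contains a $31$-cycle and a $32$-cycle.

A transitive imprimitive subgroup of $\mathfrak S_{35}$ embeds in $\mathfrak S_5\wr\mathfrak S_7$ or $\mathfrak S_7\wr\mathfrak S_5$, and these groups have order prime to $31$. So $G$ is primitive. By Jordan's theorem, a primitive subgroup of $\mathfrak S_n$ containing a cycle of prime length at most $n-3$ contains the alternating group. As a $32$-cycle is odd, $G=\mathfrak S_{35}$.
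\end{proof}

\subsection{Infinite families}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{wronskian} and Corollary \ref{global}, it suffices to find $(d;r,s)$ such that $d$ is odd, $p\mid d$, and every prime dividing $d$ is good for $\varphi_{d,r,s}$.

Suppose that $p\geqslant5$. Bertrand's postulate provides a prime $q$ with $p<q<2p-2$. Take $d=pq$ and $r=s=p-1$, and apply Corollary \ref{twoprimes}.

For $p=3$, take $d=51=3\cdot17$ and $r=s=11$, so that $u=28$. The prime $17$ is good by Corollary \ref{easy}, since $22\geqslant17$ and $[51]_{17^2}=51>22$. At the prime $3$ we have $[r]_3+[s]_3=4\geqslant3$. The integers \eqref{five} are $\binom{22}{11}$, $\binom{51}{11}$ and $\binom{39}{11}$, the last two occurring twice. In base $3$, the additions $11+11$, $11+40$ and $11+28$ read
$$102+102=211,\qquad102+1111=1220,\qquad102+1001=1110.$$
Each has exactly one carry. So $3$ is good by Kummer's theorem and Proposition \ref{criterion}.
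\end{proof}

\begin{coro}
Let $p$ be an odd prime and $\varphi$ the map just constructed. For every finite extension $F/\Q_p$ and every $t\in\PP^1(F)$, no branch above $t$ generates a wildly ramified extension of $F$. In particular \cite[Conjecture 1.5]{HJ} fails for $\varphi$ at every base point.
\end{coro}

\begin{proof}
The prime $p$ is good, so Corollary \ref{global} applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $n$ and $\ell$ be given by Lemma \ref{sylvester}. Put $d=pq$, $r=p-1$ and $s=n-r$. Then $3\leqslant s\leqslant p-2$, so $r\neq s$, and $r+s=n\geqslant q$. By Corollary \ref{twoprimes}, both $p$ and $q$ are good for $\varphi=\varphi_{d,r,s}$.

The prime $\ell>r+s$ divides $d-r-s$ exactly once. By Lemma \ref{auxiliary}, we can choose distinct good primes $\ell_0$ and $\ell_\infty$, not dividing $d$, such that $P$ is irreducible modulo $\ell_0$ and $Q$ is irreducible modulo $\ell_\infty$. By weak approximation, infinitely many $t\in\Q$ satisfy
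$$v_{\ell_0}(t)=1,\qquad v_{\ell_\infty}(t)=-1,\qquad v_p(t-2)>0,\qquad v_q(t-2)>0.$$
For such $t$, Corollary \ref{global} shows that $\Q_\infty(\varphi,t)/\Q$ is unramified at every good prime at which $t$ and $t-1$ are units. This includes $p$ and $q$, and excludes only finitely many primes. Proposition \ref{stable} gives $[\Q(x_k):\Q]=d^k$.
\end{proof}

The examples above leave the question of Aitken, Hajir and Maire unanswered if one restricts it to either of the following classes:
\begin{itemize}
\item rational functions of even degree;
\item rational functions of prime power degree.
\end{itemize}

\end{document}
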